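\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\op}{o_{\prob}}
\newcommand{\Var}{\operatorname{Var}}

\title{\bf On the critical windows for connectivity and sources\\ in random temporal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Order the edges of an Erd\H{o}s--R\'enyi graph $G(n,p)$ at random, and allow only the paths that respect this order. A vertex that can reach all others is a \emph{source}, and the graph is \emph{temporally connected} if all vertices are sources. Casteigts, Raskin, Renken and Zamaraev \cite{CRRZ} showed that the first source appears at $p\sim 2\log n/n$ and that the graph becomes temporally connected at $p\sim 3\log n/n$. We determine the critical windows of both transitions. For $np=3\log n+x$, the probability of temporal connectivity tends to an explicit limit, which is not a Gumbel distribution function. The first source appears at $np=2\log n-2\log\log n+\log(2\pi^2/3)$, with \emph{Gaussian} fluctuations of order $(\log n)^{-1/2}$. We also obtain the limit law and the moments of the number of calls in the random gossip problem of Moon, Boyd and Steele, and Haigh.
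\end{abstract}

\section{Introduction}

A \emph{temporal graph} is a graph whose edges carry distinct real \emph{time stamps}. A path is \emph{increasing} if its time stamps increase from the first edge to the last, and $u$ \emph{reaches} $v$ if $u=v$ or some increasing path leads from $u$ to $v$. We call a vertex a \emph{source} if it reaches every vertex, and a \emph{sink} if every vertex reaches it. The graph is \emph{temporally connected} if all of its vertices are sources.

The \emph{random simple temporal graph} (RSTG) with parameters $n$ and $p$ is the Erd\H{o}s--R\'enyi graph $G(n,p)$ with its edges placed in uniformly random order. One way to obtain it is to give the edges of $K_n$ independent time stamps from any continuous distribution, and to discard those above the $p$-quantile. Below, logarithms are natural, and an event holds \emph{with high probability} if its probability tends to one as $n\to\infty$.

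Casteigts, Raskin, Renken and Zamaraev \cite{CRRZ} proved that, up to a factor $1+o(1)$, a given vertex reaches another given vertex at $p=\log n/n$, the first source appears at $p=2\log n/n$, and temporal connectivity sets in at $p=3\log n/n$. Becker et al.\ \cite{Becker} located the emergence of a giant temporal component, and Atamanchuk, Devroye and Lugosi \cite{ADL} showed that temporal cliques are bounded below that threshold. Broutin, Kam\v{c}ev and Lugosi \cite{BKL} studied the lengths of increasing paths. More recent work treats block models \cite{BLP}, inhomogeneous graphs \cite{BC}, and motifs and doubling times \cite{AMS}. None of these results describes the transition to temporal connectivity inside its critical window. In other words, the model has lacked a counterpart of the theorem of Erd\H{o}s and R\'enyi \cite{ER} that $G(n,(\log n+x)/n)$ is connected with probability tending to $\exp(-e^{-x})$.

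The same question is much older in the \emph{random gossip model}. Each of $n$ people starts with a secret. At each step, a uniformly chosen pair makes a call and shares everything that either of them knows. Let $N_n$ be the number of calls until everybody knows all secrets, and let $N_n'$ be the number of calls until somebody does. Moon \cite{Moon} found the order of magnitude of $\ex N_n$. Boyd and Steele \cite{BS} proved that $\ex N_n\sim\frac32n\log n$, and Haigh \cite{Haigh} obtained an error term $O(n)$. To our knowledge, the linear term, the asymptotic variance and the limit law have remained open.

The closest earlier result concerns a different model, the complete graph with independent exponential edge lengths. Janson \cite{Janson} found its diameter to first order and asked for the limit law, which was identified by Bhamidi and van der Hofstad \cite{BH}. After rescaling, the spread from a single vertex has the same law in that model as in continuous-time gossip. The joint law over all starting vertices is different, so their theorem does not apply here.

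To state our results, let $\Gamma_1<\Gamma_2<\cdots$ be the points of a rate-one Poisson process $\Gamma$ on $(0,\infty)$, let $E_1,E_2,\ldots$ be standard exponential variables, independent of each other and of $\Gamma$, and put
\[
Z=\ex\left[\,\max_{i\ge1}\frac{E_i}{\Gamma_i}\,\Big|\,\Gamma\right]
=\int_0^\infty\Big(1-\prod_{i\ge1}\big(1-e^{-s\Gamma_i}\big)\Big)ds,
\qquad F(x)=\ex\exp\left(-Ze^{-x}\right).
\]

\begin{theorem}\label{conn}
For every $x\in\R$, an RSTG with $p=(3\log n+x)/n$ is temporally connected with probability tending to $F(x)$. In the gossip model, $2N_n/n-3\log n$ converges in distribution, together with all its moments, to the law with distribution function $F$. In particular, with $\gamma$ denoting Euler's constant,
\[
\ex N_n=\frac32\,n\log n+\frac{\gamma+\ex\log Z}{2}\,n+o(n),
\qquad
\Var N_n\sim\frac{n^2}{4}\left(\frac{\pi^2}{6}+\Var(\log Z)\right).
\]
\end{theorem}

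We will see that $1-F(x)=(x+O(1))e^{-x}$ as $x\to\infty$, so $F$ is not a Gumbel law. The other transition behaves quite differently.

\begin{theorem}\label{source}
Let $t_n=2\log n-2\log\log n+\log(2\pi^2/3)$, and let $\mathcal N$ be a centered normal variable of variance $24\zeta(3)/\pi^2$. For every $y\in\R$, an RSTG with
\[
p=\frac1n\left(t_n+\frac{y}{\sqrt{\log n}}\right)
\]
contains a source with probability tending to $\prob(\mathcal N\le y)$. In the gossip model, $\sqrt{\log n}\,(2N_n'/n-t_n)$ converges in distribution to $\mathcal N$.
\end{theorem}

A fixed vertex becomes a source when $np$ is within a tight random amount of $2\log n$. Theorem \ref{source} thus separates two thresholds that coincide in \cite{CRRZ}. It also shows that the window for the first source is narrower than $1/n$.

The proofs build on the method of \cite{ADL}. Time is cut in two, so that $u$ reaches $v$ exactly when a forward set grown from $u$ meets a backward set grown from $v$. These sets are compared with a temporal branching process, and a first-moment bound is applied. In \cite{ADL} the issue is how large the sets can be. Here we mainly need to know how small they can be. As in \cite{BH}, from which we take this picture, the slowest vertices form a Poisson process. A bounded number of them decide temporal connectivity. About $\log n$ of them decide when the first sink appears, and this is the origin of the normal law.

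\section{Temporal branching processes and slow vertices}\label{branching}

We first construct both models on one probability space. Write $\ell=\log n$. Throughout, $n$ is large, $c$ and $C$ are positive constants, and $\op(1)$ is a quantity that tends to zero in probability.

Let each pair of vertices call at the points of its own Poisson process of rate $1/n$, and denote the collection of all calls by $\Pi$. The calls arrive at total rate $(n-1)/2$, and in chronological order they form the gossip sequence. A call is a \emph{repeat} if the same pair has called before. Deleting the repeats leaves a temporal graph $G$, whose restriction to $[0,t]$ is an RSTG with $p=1-e^{-t/n}$. For $t\le4\ell$ we have $np=t+O(\ell^2/n)$. Our properties are monotone in $t$ and the limits are continuous, so we may identify $np$ with $t$.

Let $A_S(s)$ be the set of vertices reached from a set $S$ by calls of $\Pi$ in $[0,s]$, and write $A_u$ for $A_{\{u\}}$. Let $B_v(s,t)$ be the set of vertices that reach $v$ by calls in $(s,t]$. A superscript $G$ means that repeats may not be used. For any $s\le t$, the vertex $u$ reaches $v$ by time $t$ if and only if $A_u(s)\cap B_v(s,t)\ne\emptyset$. In $\Pi$, the backward sets are independent of the calls up to time $s$.

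The size of $A_S$ is a pure birth chain, which moves from $j$ to $j+1$ at rate
\[
\lambda_j=\frac{j(n-j)}{n}.
\]
We write $Y$ for such a chain. Note that $1/\lambda_j=1/j+1/(n-j)$ and $\sum_j\lambda_j^{-2}=O(1)$. The vertices join $A_S$ in uniformly random order, independently of the jump times. By time reversal, the same description applies to $B_v(s,t)$ as $s$ decreases.

In the \emph{temporal branching process}, every vertex has children at rate one from the time at which it is reached. This is the Poisson version of the tree used in \cite{ADL}; see also \cite{ADL2}. Its size is a Yule process, which at time $s$ equals $m$ with probability $e^{-s}(1-e^{-s})^{m-1}$. The chain $Y$ is slower than a Yule process of rate one, and until it exceeds $m$ it is faster than one of rate $1-m/n$. So if $Y(0)=1$, then
\begin{equation}\label{yule}
\prob\big(Y(s)>we^s\big)\le e^{1-w},\qquad
\prob\big(Y(s)\le m\big)\le m\,e^{-(1-m/n)s}.
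\end{equation}
Once $Y$ is polynomially large, it follows the logistic curve.

\begin{lemma}\label{logistic}
Let $\omega(j)=j/(n-j)$ and $Y(0)=k\ge n^{1/5}$. With probability at least $1-n^{-10}$,
\[
\omega(Y(s))=\big(1+O(n^{-1/20})\big)\,e^s\omega(k)
\]
for all $s\ge0$ such that $e^s\omega(k)\le n^{3/4}$.
\end{lemma}

\begin{proof}
For $k\le m\le n-n^{1/5}$, the time needed to reach $m$ is distributed as $\sum_{j=k}^{m-1}E_j/\lambda_j$. Its mean is $\log(\omega(m)/\omega(k))+O(n^{-1/5})$. Both the largest coefficient and the sum of the squared coefficients are $O(n^{-1/5})$. By Bernstein's inequality, a deviation of $n^{-1/20}$ from the mean has probability at most $2\exp(-cn^{1/10})$. Take a union bound over $m$. The claim follows because $\omega(m+1)/\omega(m)=1+O(n^{-1/5})$ in this range, and because the largest such $m$ has $\omega(m)\sim n^{4/5}$.
\end{proof}

The next lemma controls the effect of deleting the repeats. Let $\mathcal D$ be the event that all degrees of $G$ at time $4\ell$ are at most $\ell^2$. A Chernoff bound gives $\prob(\mathcal D^c)\le n^{-10}$.

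\begin{lemma}\label{repeats}
\begin{enumerate}[(i)]
\item Fix $u$ and a time $a$, and condition on the calls up to time $a$. There is a chain $Y$, started from $|A_u^G(a)|$, such that on $\mathcal D$ we have $|A_u^G(a+s)|\ge Y((1-2\ell^2/n)s)$ whenever $a+s\le4\ell$.
\item Let a vertex set $W$ and an interval $I\subseteq[0,4\ell]$ be determined by $G$, with $|W|\le n^{2/3}$ and $|I|\le n^{-1/20}$. With high probability, no repeat up to time $4\ell$ involves a vertex of $W$ or falls in $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $A_u^G$ has size $j$ and that all degrees are at most $\ell^2$. Of the $j(n-j)$ pairs joining this set to its complement, at most $\ell^2\min(j,n-j)\le2\ell^2j(n-j)/n$ have already called. The set therefore grows at rate at least $(1-2\ell^2/n)\lambda_j$, and thinning its jumps gives (i).

Given $G$, the repeats on each edge arrive at rate $1/n$ after its time stamp. On $\mathcal D$, the conditional expected number of repeats described in (ii) is at most $4\ell^3|W|/n+\ell^2|I|=o(1)$.
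\end{proof}

We now single out the vertices that start slowly. Set
\[
s_0=\tfrac54\ell,\qquad \eta=n^{-1/4},\qquad M=\lfloor n^{1/4}\ell^3\rfloor,\qquad \xi_u=\eta\,|A_u(s_0)|,
\]
and call $u$ \emph{slow} if $|A_u(s_0)|\le M$. Observe that $e^{-s_0}=\eta/n$.

\begin{lemma}\label{slow}
\begin{enumerate}[(i)]
\item For fixed $k$ and distinct vertices $u_1,\ldots,u_k$,
\[
\sum_{1\le m_1,\ldots,m_k\le M}\Big|\prob\big(|A_{u_i}(s_0)|=m_i\text{ for all }i\big)-(\eta/n)^k\Big|=O(n^{-k-1/4}).
\]
\item With high probability, the sets $A_u(s_0)$ of the slow vertices are pairwise disjoint, and every vertex $u$ satisfies
\[
\min\big(|A_u^G(s_0)|,M\big)=\min\big(|A_u(s_0)|,M\big)\ge n^{1/5}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U=A_{\{u_1,\ldots,u_k\}}$. Give $u_i$ color $i$, and give each vertex that joins $U$ the color of the vertex that informs it. A color class of size $j$ grows at rate $j(1-|U|/n)$. Compare the class sizes with $k$ independent Yule processes. On trajectories that end with $|U(s_0)|\le kM$, the likelihood ratio is
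\[
\prod_{\text{jump times }s}\Big(1-\frac{|U(s-)|}{n}\Big)\cdot\exp\Big(\int_0^{s_0}\frac{|U(s)|^2}{n}\,ds\Big)=1+O(n^{-1/3}).
\]
Hence each vector of class sizes with sum at most $kM$ has probability $(1+O(n^{-1/3}))(\eta/n)^k$. In particular, $\prob(|U(s_0)|\le kM)=O(\ell^{3k}n^{-k})$.

Say that a call is \emph{internal} if both of its vertices already belong to $U$. Given the calls that enlarge $U$, the number of internal calls up to time $s_0$ is Poisson, with mean at most $s_0|U(s_0)|^2/n$. Therefore
\[
\prob\big(|U(s_0)|\le kM\text{ and there is an internal call}\big)=O(n^{-k-1/4}).
\]
If there is no internal call, the color classes are exactly the sets $A_{u_i}(s_0)$. This proves (i). Taking $k=2$ and summing over pairs gives the disjointness in (ii).

By \eqref{yule} and Lemma \ref{repeats}(i), $\prob(|A_u^G(s_0)|\le m)\le2mn^{-5/4}$ for $1\le m\le M$. A union bound shows that, with high probability, all these sets have at least $n^{1/5}$ elements. By Markov's inequality, with high probability those of size at most $M$ cover at most $n^{1/3}$ vertices. By Lemma \ref{repeats}(ii), no repeat then touches any of them, so each equals the corresponding set $A_u(s_0)$. Since $A_u^G\subseteq A_u$ always holds, (ii) follows.
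\end{proof}

We need two consequences, one for each theorem. For $z,\theta>0$, define
\[
f(z)=-\log(1-e^{-z}),\qquad \Phi(\theta)=\sum_{u\text{ slow}}f(\theta\xi_u).
\]
Both functions are convex and decreasing. Put $\theta_0=\pi^2/(3\ell)$ and $X_n=(\Phi(\theta_0)-\ell/2)/\sqrt\ell$.

\begin{corollary}\label{poisson}
\begin{enumerate}[(i)]
\item For fixed $R$, the point process $\{\xi_u:\xi_u\le R\}$ converges in distribution to $\Gamma\cap(0,R]$.
\item The variable $X_n$ converges in distribution to $\mathcal N/2$. For every deterministic $\theta\sim\theta_0$,
\[
\Phi(\theta)=\frac{\pi^2}{6\theta}+\sqrt\ell\,\big(X_n+\op(1)\big).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\mathcal P$ be the Poisson process with mass $\eta$ at each of the points $\eta,2\eta,\ldots,M\eta$. By Lemma \ref{slow}(i), each factorial moment measure of $\{\xi_u:u\text{ slow}\}$ is within $O(n^{-1/4})$ of that of $\mathcal P$ in total variation. This gives (i).

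Suppose that $g$ is bounded by a power of $\ell$ on the support of $\mathcal P$. Each moment of $\sum_{u\text{ slow}}g(\xi_u)$ is a finite sum of integrals against factorial moment measures, so it differs from the corresponding moment for $\mathcal P$ by $O(n^{-1/5})$. As $M\eta\le\ell^3$, the same is true of the cumulants. For $g(z)=f(\theta z)$, the $j$-th cumulant for $\mathcal P$ is
\[
\eta\sum_{m=1}^Mf(\theta\eta m)^j=\frac1\theta\int_0^\infty f(z)^j\,dz+o(1).
\]
All these integrals are finite, with $\int f=\pi^2/6$ and $\int f^2=2\zeta(3)$. Thus the cumulants of $X_n$ converge to those of a centered normal law of variance $6\zeta(3)/\pi^2$, which is the law of $\mathcal N/2$.

Finally, $z|f'(z)|=z/(e^z-1)\le e^{-z/2}$, so
\[
|f(\theta z)-f(\theta_0z)|\le|\log(\theta/\theta_0)|\,e^{-\theta_0z/4}.
\]
It follows that $\Phi(\theta)-\Phi(\theta_0)$ has variance $o(\ell)$. Its mean is $\pi^2/(6\theta)-\ell/2+o(1)$, and Chebyshev's inequality completes the proof.
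\end{proof}

\section{Proof of Theorem \ref{conn}}

Let $\tau_n$ be the time at which $\Pi$ becomes temporally connected. We start with a first-moment bound. It shows that $u$ can only fail to reach $v$ if $u$ waits long for its first call, or $v$ makes its last call long before the end.

\begin{lemma}\label{middle}
Let $t=3\ell+x$ and $m_i=\ell+x_i>0$ for $i=1,2$, where $m_1+m_2<t$. Consider the event that there are vertices $u$ and $v$ such that $u$ has a call in $[0,m_1]$, $v$ has a call in $[t-m_2,t]$, and $u$ does not reach $v$ in $\Pi$ by time $t$. Its probability is at most
\[
C\exp\left(\Big(\frac12+\frac1n\Big)(x_1+x_2)-\frac{3x}{2}\right),
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $T$ be the time needed for a given set of two vertices to reach a second, disjoint set of two vertices. Let $J$ be the number of vertices reached just before this happens. Then $T$ is distributed as $\sum_{j=2}^JE_j/\lambda_j$, with $J$ independent of the $E_j$, and
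\[
\prob(J=j)=\frac{2(n-1-j)}{(n-2)(n-3)},\qquad 2\le j\le n-2.
\]
In this range $\lambda_j\ge9/5$. Since $\sum_j\lambda_j^{-2}=O(1)$,
\[
\ex\big[e^{3T/2}\mid J\big]=\prod_{j=2}^J\Big(1-\frac{3}{2\lambda_j}\Big)^{-1}
\le C\exp\Big(\frac32\sum_{j=2}^J\frac1{\lambda_j}\Big)\le C\Big(\frac{n^2}{n-J}\Big)^{3/2}.
\]
Averaging over $J$ gives $\ex e^{3T/2}\le Cn^{3/2}$.

Now fix $u\ne v$. Suppose that the first call of $u$ is with $u'$ at time $\alpha\le m_1$, and that the last call of $v$ before $t$ is with $v'$ at time $t-\beta$, where $\beta\le m_2$. These data come from disjoint time intervals. Conditionally on them, the calls in $(\alpha,t-\beta)$ keep their original law. If $\{u,u'\}$ meets $\{v,v'\}$, or reaches it during this interval, then $u$ reaches $v$. The conditional probability of failure is therefore at most $Cn^{3/2}e^{-3(t-\alpha-\beta)/2}$.

The waiting times $\alpha$ and $\beta$ have densities at most $e^{-(1-1/n)s}$. Integrating over them and summing over $u$ and $v$, we get the bound
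\[
Cn^{7/2}\exp\big((\tfrac12+\tfrac1n)(m_1+m_2)-\tfrac32t\big),
\]
in which the powers of $n$ cancel.
\end{proof}

\begin{lemma}\label{tails}
For all $x\ge0$, $\prob(|\tau_n-3\ell|>x)\le Ce^{-x/5}$.
\end{lemma}

\begin{proof}
For the upper tail, apply Lemma \ref{middle} with $x_1=x_2=x/4$. The probability that some vertex has no call in one of the two end intervals is at most $2ne^{-(1-1/n)(\ell+x/4)}\le Ce^{-x/5}$.

For the lower tail we may assume $x\le3\ell$. Put $m=\ell-x/4$. The number of vertices with no call in $[0,m]$ has mean $\mu\ge e^{x/4}$ and variance at most $\mu+\mu^2(e^{m/n}-1)$. So such a vertex exists, except with probability $O(e^{-x/4})$. Choose one. The further time $T$ that it needs to become a source satisfies
\[
\ex e^{-T}=\prod_{j=1}^{n-1}(1+1/\lambda_j)^{-1}\le Cn^{-2}.
\]
Hence $\prob(m+T\le3\ell-x)\le Ce^{-3x/4}$.
\end{proof}

The last lemma carries temporal connectivity from $\Pi$ over to $G$.

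\begin{lemma}\label{transfer}
Let $t=3\ell+x$ with $x$ fixed. The probability that $\Pi$ is temporally connected at time $t$ while $G$ is not tends to zero.
\end{lemma}

\begin{proof}
Divide $[0,t]$ into $\lceil n^{1/10}\rceil$ intervals of equal length $\delta$. We claim that, with high probability, the following holds for all $u,v$ and all grid intervals $(s,s+\delta]$:
\begin{equation}\label{meet}
\text{if }|A_u^G(s)|\ge n^{3/5}\text{ and }|B_v^G(s+\delta,t)|\ge n^{3/5},\text{ then $u$ reaches $v$ in $G$ by time $t$.}
\end{equation}
To see this, reveal the time stamps in $[0,s]\cup(s+\delta,t]$. They determine both sets, which we may assume to be disjoint. If the revealed degrees are at most $\ell^2$, then at least $n^{6/5}/2$ edges between the two sets are unrevealed. Each of them independently has its time stamp in $(s,s+\delta]$ with probability at least $\delta/(2n)$. The probability that none does is at most $\exp(-n^{1/10})$, and a union bound proves the claim.

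Suppose that \eqref{meet} holds and that $G$ is not temporally connected at time $t$. Choose, as a function of $G$, a pair such that $u$ does not reach $v$. Let $s$ be the last grid point with $|A_u^G(s)|<n^{3/5}$, and let $s'=\min(s+2\delta,t)$. Then $|B_v^G(s',t)|<n^{3/5}$, either by \eqref{meet} or because $s'=t$. By Lemma \ref{repeats}(ii), with high probability no repeat touches $A_u^G(s)\cup B_v^G(s',t)$ and none falls in $(s,s']$. In that case the two sets, and all calls in $(s,s']$, are the same in $\Pi$ as in $G$. So $u$ does not reach $v$ in $\Pi$ either.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conn}]
We first examine $Z$. Bounding the maximum over $i\ge3$ by the Euclidean norm, we find
\[
0\le Z-\frac1{\Gamma_1}\le\frac1{\Gamma_2}+\Big(2\sum_{i\ge3}\Gamma_i^{-2}\Big)^{1/2}.
\]
The right-hand side has finite mean, because $\ex\Gamma_2^{-1}=1$ and $\ex\Gamma_i^{-2}=1/((i-1)(i-2))$. Thus $0<Z<\infty$ almost surely, and $F$ is a continuous distribution function. Moreover, as $x\to\infty$,
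\[
1-F(x)=\ex\big[1-\exp(-e^{-x}/\Gamma_1)\big]+O(e^{-x})=(x+O(1))e^{-x}.
\]
Define $Z_R$ like $Z$, but using only the points $\Gamma_i\le R$, with $Z_R=0$ if there are none. Then $Z_R\uparrow Z$ as $R\to\infty$. Writing a maximum as an alternating sum of minima gives
\begin{equation}\label{ZR}
Z_R=\sum_{\emptyset\ne S\subseteq\{i:\Gamma_i\le R\}}\frac{(-1)^{|S|+1}}{\sum_{i\in S}\Gamma_i}.
\end{equation}

Fix $x$ and $R$, and put $t=3\ell+x$ and $\mathcal S=\{u:\xi_u\le R\}$. Let $\mathcal E_R$ be the event that every vertex of $\mathcal S$ is a source of $\Pi$ at time $t$. By Corollary \ref{poisson}(i), both $|\mathcal S|$ and $\max_{u\in\mathcal S}1/\xi_u$ are bounded in probability. By Lemma \ref{slow}(ii), with high probability $|A_S(s_0)|=n^{1/4}\sum_{u\in S}\xi_u$ for all $S\subseteq\mathcal S$.

Condition on the calls up to time $s_0$, and apply Lemma \ref{logistic} to each nonempty $S\subseteq\mathcal S$. At time $s_1=\frac83\ell$, with high probability,
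\[
n-|A_S(s_1)|=(1+o(1))\,\frac{n^{1/3}}{\sum_{u\in S}\xi_u}.
\]
Let $D$ be the set of vertices that at least one member of $\mathcal S$ has not reached by time $s_1$. By inclusion--exclusion,
\[
|D|=\sum_{\emptyset\ne S\subseteq\mathcal S}(-1)^{|S|+1}\big(n-|A_S(s_1)|\big).
\]
Corollary \ref{poisson}(i) and \eqref{ZR} now show that $n^{-1/3}|D|$ converges in distribution to $Z_R$.

With high probability, no two vertices of $D$ call each other during $(s_1,t]$. If none do, then $\mathcal E_R$ occurs exactly when every vertex of $D$ calls some vertex outside $D$ during this interval. Given $D$, these calls come from independent Poisson processes of rate $1-|D|/n$. Therefore
\begin{equation}\label{ER}
\prob(\mathcal E_R)=\ex\Big[\big(1-e^{-(1-|D|/n)(\ell/3+x)}\big)^{|D|}\Big]+o(1)\longrightarrow\ex\exp(-Z_Re^{-x}).
\end{equation}

Next we show that the vertices outside $\mathcal S$ do not matter. Fix $K>0$. If $\mathcal E_R$ occurs and $\tau_n>t$, then at least one of the following happens.
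\begin{enumerate}[(a)]
\item Some vertex has no call in $[t-\ell-K,t]$. This has probability at most $e^{-K}+o(1)$.
\item Some vertex $u$ has no call in $[0,\ell-2K]$, and yet $\xi_u>R$. By the Markov property and \eqref{yule}, this has probability at most $e^{2K}\exp(1-Re^{-2K})+o(1)$.
\item The event of Lemma \ref{middle} occurs with $x_1=-2K$ and $x_2=K$. This has probability at most $Ce^{-K/2-3x/2}$.
\end{enumerate}
Also, $\tau_n\le t$ implies $\mathcal E_R$. Letting $n$, then $R$, and then $K$ tend to infinity, we deduce from \eqref{ER} that
\[
\prob(\tau_n\le3\ell+x)\to F(x).
\]
Since $G\subseteq\Pi$, Lemma \ref{transfer} gives the same limit for the RSTG.

By Lemma \ref{tails}, all moments of $\tau_n-3\ell$ converge as well. Given $N_n$, the time $\tau_n$ is a sum of $N_n$ independent exponential variables of mean $2/(n-1)$. For fixed $q\ge1$, Jensen's inequality gives $\|N_n\|_q=O(n\ell)$, and consequently
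\[
\|\tau_n-2N_n/n\|_q=O\big(\sqrt{\ell/n}\big).
\]
This proves the statement on $N_n$. Finally, $F$ is the law of the sum of $\log Z$ and an independent standard Gumbel variable, which has mean $\gamma$ and variance $\pi^2/6$.
\end{proof}

\section{Proof of Theorem \ref{source}}

Reversing the order of the edges exchanges sources and sinks, so we work with sinks. These are the people who know every secret. Fix $y\in\R$ and put
\[
t=t_n+\frac{y}{\sqrt\ell},\qquad
\kappa=\frac{e^t}{n^2}=\frac{2\pi^2}{3\ell^2}\,e^{y/\sqrt\ell},
\qquad\text{so that}\qquad\frac{\kappa\ell}{2}=\theta_0e^{y/\sqrt\ell}.
\]
The following calculation guides the proof. A backward set is $w$ times larger than its mean with probability about $e^{-w}$. It then meets the forward sets of all slow vertices with probability about $e^{-\Phi(\kappa w)}$. So a sink should exist when $w+\Phi(\kappa w)<\ell$ for some $w$, and the best choice is close to $w=\ell/2$. The next two lemmas make the two directions precise.

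\begin{lemma}\label{nosink}
For every $\varepsilon>0$, the probability that $X_n>y/2+\varepsilon$ and $\Pi$ has a sink at time $t$ tends to zero.
\end{lemma}

\begin{proof}
Condition on the calls up to time $s_0$. By Lemma \ref{slow}(ii), we may assume that the sets $A_u(s_0)$ of the slow vertices are disjoint. Choose $v$ uniformly at random. Given its size, $B=B_v(s_0,t)$ is a uniformly random set of vertices, and $v$ can only be a sink if $B$ meets all of these sets.

Let $h(b)$ be the probability that a uniformly random set of size $b$ meets them all. This is nondecreasing in $b$. Take an integer $1\le j\le\lceil2\ell\rceil$ and let $b=\lfloor je^{t-s_0}\rfloor$, so that $b/n\le n^{-1/4}$. A set that contains each vertex independently with probability $b/n$ has size at least $b$ with probability at least $1/2$, since $b$ is the median of its size. By disjointness,
\[
h(b)\le2\prod_{u\text{ slow}}\Big(1-(1-b/n)^{|A_u(s_0)|}\Big)\le2e^{-\Phi(\kappa'j)},
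\qquad\text{where }\kappa'=(1+n^{-1/4})\kappa.
\]
Here we used $b|A_u(s_0)|/n\le\kappa j\xi_u$. By \eqref{yule}, $\prob(|B|>(j-1)e^{t-s_0})\le e^{2-j}$. Put $g(w)=w+\Phi(\kappa'w)$. Summing over $j$, we see that the conditional expected number of sinks is at most
\begin{equation}\label{firstmoment}
Cn\ell\exp\Big(-\inf_{w>0}g(w)\Big)+\frac Cn.
\end{equation}

For fixed $a\in\R$, let $w_a=\frac\ell2(1+a\ell^{-1/4})$. Corollary \ref{poisson}(ii) gives
\[
g(w_a)=\ell+\sqrt\ell\,\Big(X_n-\frac y2+\frac{a^2}{2}+\op(1)\Big).
\]
Thus, for $a>0$, both $g(w_a)-g(w_0)$ and $g(w_{-a})-g(w_0)$ lie in $(0,a^2\sqrt\ell)$ with high probability. The function $g$ is convex and the three points are equally spaced, so $\inf g\ge g(w_0)-a^2\sqrt\ell$. Choose $a^2=\varepsilon/2$. With high probability, $X_n>y/2+\varepsilon$ then implies $\inf g\ge\ell+\varepsilon\sqrt\ell/4$, in which case \eqref{firstmoment} tends to zero.
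\end{proof}

For the converse we cut time very close to $t$. The backward sets are then so small that we can grow many disjoint ones.

\begin{lemma}\label{sink}
For every $\varepsilon>0$, the probability that $X_n<y/2-\varepsilon$ and $G$ has no sink at time $t$ tends to zero.
\end{lemma}

\begin{proof}
Put $r=6\log\ell$, $s=t-r$ and $b=\lceil\ell^7/2\rceil$.

We begin with the forward sets. Let $\bar\xi_u=\min(\xi_u,M\eta)$. By Lemma \ref{slow}(ii), with high probability $|A_u^G(s_0)|\ge\bar\xi_u/\eta\ge n^{1/5}$ for all $u$. Apply Lemma \ref{repeats}(i) from time $s_0$, and then Lemma \ref{logistic} to a chain started from $\bar\xi_u/\eta$. Since $e^s\bar\xi_u/n^2=\kappa\ell^{-6}\bar\xi_u=O(\ell^{-5})$, with high probability
\begin{equation}\label{forward}
\frac{|A_u^G(s)|}{n}\ge\big(1-O(\ell^{-5})\big)\,\kappa\ell^{-6}\,\bar\xi_u\qquad\text{for all }u.
\end{equation}

Next we perform $\lfloor n/\ell^{10}\rfloor$ trials, using the calls of $\Pi$ in $(s,t]$. Each trial picks a root uniformly among the vertices not used in earlier trials, and grows its backward set from time $t$ among those vertices. The calls by which vertices join form a tree. The trial stops with \emph{success} when the tree has $b$ vertices, and with failure if time $s$ is reached first.

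Earlier trials have inspected only pairs that contain one of their own vertices, and all trials together use at most $n/\ell^3$ vertices. So, whatever happened before, a tree of size $j<b$ grows at rate at least $j(1-\ell^{-3})$. By comparison with a Yule process, each trial succeeds with conditional probability at least
\[
\big(1-e^{-r(1-\ell^{-3})}\big)^{b-1}=e^{-\ell/2+o(1)}.
\]
With high probability there are thus at least $m=\lfloor\sqrt n/\ell^{11}\rfloor$ successes. We keep the first $m$ successful trees.

Consider a call in one of these trees. The exploration has not inspected the same pair at any earlier time, so given the exploration, this call is a repeat with probability at most $t/n$. As $mbt/n\to0$, with high probability all $m$ trees lie in $G$. The root of a tree is then a sink of $G$ provided that the tree meets $A_u^G(s)$ for every $u$.

By symmetry, the vertices of the $m$ trees form a uniformly random list of $mb$ distinct vertices, independent of the calls up to time $s$. Since $(mb)^2=o(n)$, we may replace this list by $mb$ independent uniform vertices, at a cost of $o(1)$ in total variation. Condition on the calls up to time $s$, and let $\rho$ be the probability that $b$ independent uniform vertices meet every set $A_u^G(s)$. It suffices to show that $m\rho$ is large.

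Replace the sample size $b$ by a Poisson variable of mean $b'=\frac12\ell^7(1-\ell^{-2})$. This variable exceeds $b$ with probability at most $e^{-c\ell^3}$. Different vertices now appear in the sample independently, and meeting a given set is an increasing event. Harris's inequality therefore gives
\[
\rho\ge\prod_u\Big(1-\exp\big(-b'|A_u^G(s)|/n\big)\Big)-e^{-c\ell^3}.
\]
By \eqref{forward}, $b'|A_u^G(s)|/n\ge\theta\bar\xi_u$, where $\theta=\frac12\kappa\ell(1-2\ell^{-2})\sim\theta_0$. So the product is at least $\exp(-\Phi(\theta)-nf(\theta M\eta))$. The term $nf(\theta M\eta)$ tends to zero, because $\theta M\eta\ge c\ell^2$. By Corollary \ref{poisson}(ii),
\[
\Phi(\theta)=\frac\ell2+\sqrt\ell\,\Big(X_n-\frac y2+\op(1)\Big).
\]
We conclude that, with high probability, $X_n<y/2-\varepsilon$ implies $m\rho\ge\exp(\varepsilon\sqrt\ell/2)$. In that case the conditional probability that all $m$ samples fail is at most $e^{-m\rho}\to0$.
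\end{proof}

\begin{proof}[Proof of Theorem \ref{source}]
Every sink of $G$ is a sink of $\Pi$. By Lemmas \ref{nosink} and \ref{sink}, in either model the probability of having a sink at time $t$ lies between
\[
\prob(X_n<y/2-\varepsilon)-o(1)\qquad\text{and}\qquad\prob(X_n\le y/2+\varepsilon)+o(1).
\]
Since $\varepsilon$ is arbitrary, Corollary \ref{poisson}(ii) shows that this probability tends to $\prob(\mathcal N\le y)$. This proves the statement for the RSTG. It also shows that the time $\tau_n'$ at which $\Pi$ first has a sink satisfies $\sqrt\ell\,(\tau_n'-t_n)\to\mathcal N$ in distribution.

With high probability, the number of calls up to time $s$ differs from $ns/2$ by at most $n^{2/3}$ for all $s\le4\ell$. Hence $2N_n'/n=\tau_n'+O(n^{-1/3})$ with high probability, which gives the statement on $N_n'$.
\end{proof}

\end{document}
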